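# Strongly Singular Evolution Equations for Arbitrarily Many Particles

Claude

*Autonomous unpublished manuscript*

**Abstract.** A contact interaction of two particles in $\mathbb R^d$, $d\ge4$, is realized in a space with indefinite metric. Shvedov showed that its evolution is a limit of explicit systems with higher time derivatives. We prove that the same two-body counterterms renormalize the $N$-body problem for every $N$ if $d$ is even. If $d$ is odd, three distinguishable particles collapse, and one additional finite term removes the collapse for every $N$. For $d=4,5$ we also construct a theory with the cluster property. The same theorem removes the cutoff from the relativistic Lee model, with its infinite wave function renormalization, for any number of bosons and in every space dimension $d\ge3$. The limiting Hamiltonian is self-adjoint in a Krein space, and the Schrödinger, parabolic and hyperbolic evolutions converge to its evolutions in the generalized strong sense. No smallness of the renormalized parameters is assumed.

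**Key words:** point interactions, Lee model, wave function renormalization, Krein space, skeleton expansion, generalized strong convergence, Thomas effect.

## 1. Introduction

**1.** Two standard models of ultraviolet divergence are the formal operator
$$
-\sum_{i=1}^N\frac{\Delta_i}{2m_i}+\sum_{i<j}g_{ij}\,\delta(x_i-x_j),\qquad x_i\in\mathbb R^d, \tag{1.1}
$$
and the Lee model [2], in which a fixed two-state source absorbs and emits relativistic bosons. In both, the lowest non-trivial sector describes a particle with energy operator $T$ coupled to a generalized vector $\chi$.

If $\|(1+T)^{-1}\chi\|<\infty$, this sector can be defined in a Hilbert space [3]. The condition fails for (1.1) when $d\ge4$ and for the Lee model when $d\ge3$. In this strongly singular case the wave function renormalization is infinite, and the interaction is realized in a Pontryagin space [4–6].

**2.** Shvedov [1] proved that the resulting evolution is the limit, as the cutoff $\Lambda$ is removed, of the systems
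$$
i\partial_t\psi=T\psi+c\,\chi_\Lambda,\qquad p_\Lambda(i\partial_t)\,c=(\chi_\Lambda,\psi). \tag{1.2}
$$
Here $p_\Lambda$ is a polynomial whose coefficients are the counterterms. Related approximations were studied in [7].

The motivation of [1] is quantum field theory, where one must know whether counterterms fixed in the lowest sector also work in the higher ones. The many-body form of (1.2) is
$$
i\partial_t\psi=H_0\psi+\sum_\alpha a_\alpha^*c_\alpha,\qquad 
p_{\alpha,\Lambda}(i\partial_t-H_0)\,c_\alpha=a_\alpha\psi . \tag{1.3}
$$
The index $\alpha$ runs over the interacting pairs, $H_0$ is the kinetic energy, and $a_\alpha$ is the inner product with $\chi_\Lambda$ in the relative variable of $\alpha$. The perturbation now has infinite rank, and in the strongly singular case the metric has infinitely many negative squares. The theory of Pontryagin spaces no longer applies.

**3.** Many-body results are known for weaker singularities. The operator (1.1) exists for every $N$ when $d=2$ [8,9], while for $d=3$ three particles collapse [10]. The Galilean Lee model in three dimensions, which needs only a mass renormalization, was constructed in [11,12]. Recent constructions for fixed sources [13,14] assume $\|(1+T)^{-1}\chi\|<\infty$. Falconi, Hinrichs and Valentín Martín [15] treat infinite wave function renormalization by dressing transformations, in positive metric, for the van Hove–Miyatake, spin–boson and Nelson models.

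For the Lee model with a ghost, the lowest sector has been studied in detail [4,5,16], and algebraic reductions of the higher sectors are known [17]. Kaynak and Turgut [18] derive a formal resolvent in all sectors of the model with one source. They record the belief that the same counterterms cure the divergences in all sectors, and point out that their argument does not prove the existence of the Hamiltonian. I know of no earlier proof of this, and of no construction of (1.1) for general $N$ with $d\ge4$.

**4.** This paper proves the following.

* The cutoff can be removed from the Lee model with one source, for every number of bosons, all real times and all values of the renormalized parameters. This includes the dimensions $d\ge4$, where the model is not perturbatively renormalizable in the usual sense.
* With the counterterms of [1], system (1.3) in $\mathbb R^d$ has a non-trivial limit for every $N$ if $d\ge4$ is even. It collapses for $N=3$ if $d\ge5$ is odd. In odd dimensions one more finite term gives a limit for every $N$.
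* For $d=4,5$ there is also a limit theory in which distant groups of particles evolve independently.

**5.** The proof expands the evolution in diagrams built from exact two-body propagators, as is done for $d=2$ in [9,19]. At fixed $N$ there are only exponentially many diagrams of each order, and the two-body propagator is small at short times. This combination underlies the constructions of planar field theories by 't Hooft and Rivasseau [20,21]. The power counting uses minimal spanning forests, as in [22]. We obtain bounds of this type in real time and uniformly in the cutoff. The limiting space is an induced Krein space; see [23] for this notion and for Krein's lifting lemma.

## 2. Formulation of results

### 2.1. Counterterms

Let $T\ge0$ be self-adjoint in a separable Hilbert space $\mathfrak h$. Let $\chi$ belong to the scale of spaces generated by $T$, and let $\mu$ be its spectral measure. We assume that on some half-line $(E_0,\infty)$, $E_0\ge1$, this measure has a smooth density $\rho$, and that for some $\kappa\ge2$
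$$
\rho(E)\ge cE^{\kappa-1},\qquad |\rho^{(j)}(E)|\le C_jE^{\kappa-1-j},\quad j\ge0. \tag{2.1}
$$
There are two main examples, both in $\mathfrak h=L^2(\mathbb R^d,dq)$.

* For the $\delta$-potential, $T=q^2/2m$, $\chi=1$ and $\kappa=d/2$.
* For the Lee model, $T=(q^2+m^2)^{1/2}$, $\chi=(2T)^{-1/2}$ and $\kappa=d-1$.

Fix a real $f\in C_0^\infty(\mathbb R)$ with $f(0)=1$, and put $\chi_\Lambda=f(T/\Lambda)\chi$. Let $p_\Lambda(w)=z_0+\dots+z_{k-1}w^{k-1}$, with $k\ge\lfloor\kappa\rfloor$, have real coefficients depending on $\Lambda$. Set
$$
Q_\Lambda(w)=p_\Lambda(w)+(\chi_\Lambda,(T-w)^{-1}\chi_\Lambda).
$$
We always impose the two-body renormalization condition
$$
Q(w)=\lim_{\Lambda\to\infty}Q_\Lambda(w)\ \text{ exists for all } w<0. \tag{2.2}
$$
By formula (3.1) below, it can be satisfied and leaves $k$ free real parameters.

**Definition 2.1.** The counterterms are *minimal* if $k=\lfloor\kappa\rfloor$. They are *admissible* in each of the following cases:

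1. $\kappa$ is an integer and they are minimal;
2. $\kappa$ is not an integer, $k=\lfloor\kappa\rfloor+1$, and $z_{k-1}$ has a non-zero limit.

The minimal counterterms are those of [1], and for them $z_{k-1}\to-\infty$. For the Lee model with $d=3$ they are the mass and wave function counterterms of Källén and Pauli [4].

As in [1], we pass to a first-order system. Let $V=\mathbb C^{k-1}$ consist of the vectors $c=(c^0,\dots,c^{k-2})$, with the non-degenerate form
$$
[c,\tilde c]=\sum_{j,l}z_{j+l+1}\,\overline{c^j}\,\tilde c^{\,l},\qquad z_j=0\ \text{ for } j\ge k .
$$
Put
$$
Ac=\Big(c^1,\dots,c^{k-2},-z_{k-1}^{-1}\sum_{j\le k-2}z_jc^j\Big),\qquad v=(0,\dots,0,z_{k-1}^{-1}).
$$
Then $A$ is symmetric for this form and $[v,c]=c^0$. The generator of (1.2) is the operator
$$
h_\Lambda(\psi,c)=\big(T\psi+[v,c]\chi_\Lambda,\ Ac+(\chi_\Lambda,\psi)v\big)\quad\text{in }\mathfrak h\oplus V .
$$

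### 2.2. Many-body systems

We consider two kinds of models.

*Galilean models.* There are $N$ particles in $\mathbb R^d$, $d\ge4$, with arbitrary positive masses, and an arbitrary set $\mathcal G$ of interacting pairs. Each pair $\alpha\in\mathcal G$ carries the $\delta$-potential data in its relative momentum, with its own polynomial $p_{\alpha,\Lambda}$.

*Static models.* There are $N$ particles with state space $\mathfrak h$ and energy $T$, and a source, labelled $0$, which has no degrees of freedom. Here $\mathcal G=\{\{0,i\}:1\le i\le N\}$, and $(T,\chi)$ is any pair satisfying (2.1).

We next specify which pairs *conflict*. Under the *exclusive* rule any two pairs conflict. Under the *additive* rule two pairs conflict if they intersect. In both cases a pair conflicts with itself. The rules coincide in static models, which we count as exclusive.

A *configuration* $\pi$ is a subset of $\mathcal G$ whose distinct members do not conflict. Its members are called *molecules*, and the remaining particles are called *atoms*. Let $\mathcal H^\circ_\pi$ be the $L^2$-space over the momenta of the atoms and molecules. In a static model it is the tensor product of the spaces $\mathfrak h$ of the atoms other than the source. Set
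$$
\mathcal H^\circ=\bigoplus_\pi\mathcal H^\circ_\pi,\qquad 
\mathcal H=\bigoplus_\pi\Big(\mathcal H^\circ_\pi\otimes\bigotimes_{\alpha\in\pi}V_\alpha\Big).
$$
The forms on the spaces $V_\alpha$ give $\mathcal H$ an indefinite inner product $[\Psi,\Psi']=(\Psi,\eta_\Lambda\Psi')$, where $\eta_\Lambda$ is bounded and invertible.

Let $H_0$ be the total kinetic energy. The mass of a Galilean molecule is the sum of the masses of its two particles, and a static molecule has zero kinetic energy. The operator $a_\alpha:\mathcal H^\circ_\pi\to\mathcal H^\circ_{\pi\cup\{\alpha\}}$ takes the inner product with $\chi_\Lambda$ in the relative variable of $\alpha$. It vanishes if $\alpha$ conflicts with a member of $\pi$. Define
$$
H_\Lambda=H_0+\sum_{\alpha\in\mathcal G}\big(A_\alpha+a_\alpha\otimes v_\alpha+a_\alpha^*\otimes[v_\alpha,\cdot\,]\big), \tag{2.3}
$$
where $A_\alpha$ acts on the configurations containing $\alpha$. This is a bounded perturbation of $H_0$, and it is self-adjoint for $[\cdot,\cdot]$.

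Under the exclusive rule, $i\partial_t\Psi=H_\Lambda\Psi$ is exactly system (1.3), with $c^j_\alpha=(i\partial_t-H_0)^jc_\alpha$. If the particles are identical, everything below can be restricted to symmetric states. The static model then becomes the $N$-th sector of the Lee model. The additive model with $d=4$ becomes the $N$-particle sector of the Galilean field theory with interaction $\phi^*\psi^2+\psi^{*2}\phi$.

### 2.3. Removal of the cutoff

*In Theorems 1 and 2 and Proposition 2.2, the counterterms are admissible, and either the rule is exclusive or $d\in\{4,5\}$.*

Define $\iota_\Lambda:\mathcal H^\circ\to\mathcal H$ by $\xi_\pi\mapsto\xi_\pi\otimes\bigotimes_{\alpha\in\pi}v_\alpha$. For $\operatorname{Re}\tau\ge0$ put
$$
W_\Lambda(\tau)=\iota_\Lambda^*\eta_\Lambda e^{-\tau H_\Lambda}\iota_\Lambda,\qquad B=(1+H_0)^{-2\kappa N}.
$$
Thus $W_\Lambda(it)$ takes an initial wave function $\psi(0)\in\mathcal H^\circ_\varnothing$, with no molecules present, to the components $\psi(t),c_\alpha(t),\dots$ of the solution.

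**Theorem 1.** *For every $N$ there are $\omega$, $C$ and $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$ and $\operatorname{Re}\tau\ge0$,*
$$
\|BW_\Lambda(\tau)B\|\le Ce^{\omega|\tau|},\qquad \|e^{-\tau H_\Lambda}\|\le C_\Lambda e^{\omega|\tau|}. \tag{2.4}
$$
*As $\Lambda\to\infty$, the operators $BW_\Lambda(\tau)B$ converge in norm, uniformly on bounded sets of $\tau$. The limit $BW(\tau)B$ depends on the cutoff function and the counterterms only through the functions $Q_\alpha$.*

Only the constants written $C_\Lambda$ may depend on the cutoff. We regard $W(\tau)$ as a form on $\operatorname{ran}B$, and write $W^\varnothing$ for its block on $\mathcal H^\circ_\varnothing$.

Divide the particles into two groups. In a Galilean model let $U_y$ translate the second group by $y$. In a static model put the source in the first group, assume that $T$ has absolutely continuous spectrum, and let $U_y$ be the free evolution of the second group for time $y$.

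**Proposition 2.2.** *For $\psi,\psi'\in\mathcal H^\circ_\varnothing\cap\operatorname{ran}B$,*
$$
\lim_{|y|\to\infty}(U_y\psi,W(\tau)U_y\psi')=(\psi,\widetilde W(\tau)\psi'),
$$
*where $\widetilde W$ belongs to the model in which the pairs joining the two groups are deleted. Under the additive rule, $\widetilde W^\varnothing$ is the tensor product of the evolutions of the two groups. For a single pair, in the relative variable, the Laplace transform of $W^\varnothing$ is*
$$
(T-w)^{-1}-Q(w)^{-1}(T-w)^{-1}\chi\,\big(\chi,(T-w)^{-1}\,\cdot\,\big). \tag{2.5}
$$

By repeated splitting, $W$ determines every $Q_\alpha$. In particular, the limit is not the free evolution.

A *fundamental norm* on a Krein space is a Hilbert norm in which the inner product is given by a unitary involution.

**Theorem 2.** *There are a Krein space $\mathcal K$ with a fundamental norm, a self-adjoint operator $H$ in $\mathcal K$, fundamental norms $\|\cdot\|_\Lambda$ on $(\mathcal H,[\cdot,\cdot])$, and contractions $P_\Lambda:\mathcal K\to(\mathcal H,\|\cdot\|_\Lambda)$ with the following properties. Here $\Omega=\{w:\operatorname{dist}(w,[0,\infty))<\omega+3\}$.*

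*(a) $[P_\Lambda\Phi,P_\Lambda\Phi']\to[\Phi,\Phi']$ for all $\Phi,\Phi'\in\mathcal K$.*

*(b) The spectra of $H$ and $H_\Lambda$ lie in $\overline\Omega$. These operators have a functional calculus for bounded holomorphic functions $\varphi$ on $\Omega$, with norms at most $\sup|\varphi|$, and*
$$
\|\varphi(H_\Lambda)P_\Lambda\Phi-P_\Lambda\varphi(H)\Phi\|_\Lambda\to0\qquad(\Phi\in\mathcal K),
$$
*uniformly for $\sup|\varphi|\le1$.*

*(c) For each $\psi\in\mathcal H^\circ_\varnothing\cap\bigcap_nD(H_0^n)$ there is $j\psi\in\mathcal K$ with $\|\psi-P_\Lambda j\psi\|_\Lambda\to0$. For two such vectors, $[j\psi,e^{-\tau H}j\psi']=(\psi,W(\tau)\psi')$.*

Part (b) is the $\{P_\Lambda\}$-strong convergence of [1].

**Corollary.** *The Cauchy problems for*
$$
i\partial_t\Phi=H\Phi,\qquad -\partial_t\Phi=H\Phi,\qquad-\partial_t^2\Phi=H\Phi
$$
*are well posed in $\mathcal K$. Their solution operators are the $\{P_\Lambda\}$-strong limits of those for $H_\Lambda$, uniformly on bounded time intervals.*

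The minimal counterterms do not suffice in odd dimensions.

**Theorem 3.** *Consider a Galilean model with odd $d\ge5$, $N=3$, at least two interacting pairs and minimal counterterms. For any masses and any functions $Q_\alpha$ there is $c>0$ such that, for all large $\Lambda$, the spectrum of $H_\Lambda$ meets $(-\infty,-c\Lambda]$.*

Hence $\|e^{-tH_\Lambda}\|\ge e^{ct\Lambda}$ in every equivalent norm, and the bounds of Theorems 1 and 2 fail.

**Remarks.** The evolution $W$ is canonical, but no uniqueness is claimed for the norm of $\mathcal K$. The metric is indefinite, and no probabilistic interpretation is asserted. The additive rule for $d\ge6$ and Lee models with several sources are not treated.

## 3. Two-body propagators and the skeleton expansion

In this section we estimate two scalar propagators and expand $e^{-\tau H_\Lambda}$ in terms of them.

**1.** Expanding $(E-w)^{-1}$ in powers of $w$ for $E>E_0$, we obtain
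$$
Q_\Lambda(w)=\int_{[0,E_0]}\frac{f(E/\Lambda)^2d\mu(E)}{E-w}+\sum_{j=0}^{k-1}g_jw^j+w^k\int_{E_0}^\infty\frac{\sigma_\Lambda(E)\,dE}{E(E-w)}, \tag{3.1}
$$
where
$$
\sigma_\Lambda(E)=E^{1-k}\rho(E)f(E/\Lambda)^2,\qquad g_j=z_j+\int_{E_0}^\infty E^{k-j-2}\sigma_\Lambda(E)\,dE .
$$
Uniformly in $\Lambda$ we have $\sigma_\Lambda+E|\sigma_\Lambda'|\le CE^{\kappa-k}$. Since $\kappa<k+1$, both integrals in (3.1) have limits. So (2.2) is equivalent to the convergence of all the $g_j$.

Let $\mathbf D_\Lambda(\tau)$ be the block of $e^{-\tau h_\Lambda}$ acting in $V$, and put $D_\Lambda(\tau)=[v,\mathbf D_\Lambda(\tau)v]$.

**Lemma 3.1.** *Let the counterterms be admissible. For every $\varepsilon>0$ there are $R$ and $\Lambda_0$ such that, for $\Lambda\ge\Lambda_0$ and $\operatorname{Re}\tau\ge0$,*
$$
|D_\Lambda(\tau)|\le\varepsilon|\tau|^{\kappa-2}e^{R|\tau|},\qquad \|\mathbf D_\Lambda(\tau)\|\le C_\Lambda e^{R|\tau|}.
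$$
*The functions $D_\Lambda$ converge uniformly on bounded sets, and the limit is determined by $Q$.*

*Proof.* Put $Z_\Lambda(w)=w^{1-k}Q_\Lambda(w)$. For $|w|\ge4E_0$, formula (3.1) gives
$$
Z_\Lambda(w)=z_{k-1}+\int_{E_0}^\infty\frac{\sigma_\Lambda(E)\,dE}{E-w}+O(|w|^{-1}).
$$
All error terms in this proof are uniform in $\Lambda$ and hold up to both sides of the positive axis.

The region $E<|w|/2$ contributes $O(|w|^{\kappa-k})$. So does the region $|w|/2<E<2|w|$. To see this, subtract $\sigma_\Lambda(|w|)$ from the numerator, use $|E-|w||\le|E-w|$, and note that the integral of $(E-w)^{-1}$ over this region is bounded. For $E>2|w|$ we may replace $(E-w)^{-1}$ by $E^{-1}$ with an error of the same order. Therefore
$$
Z_\Lambda(w)=z_{k-1}+\int_{2|w|}^\infty\frac{\sigma_\Lambda\,dE}{E}+O(|w|^{\kappa-k})
=g_{k-1}-\int_{E_0}^{2|w|}\frac{\sigma_\Lambda\,dE}{E}+O(|w|^{\kappa-k}).
$$
If $k=\kappa$, we use the second expression and the bound $\sigma_\Lambda\ge c$ on $(E_0,c\Lambda)$. If $k>\kappa$, we use the first. For $|w|\ge r$ and $\Lambda\ge r$, with $r$ large, we find
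$$
|Z_\Lambda(w)|\ge c\log\min(|w|,\Lambda)\quad(k=\kappa),\qquad |Z_\Lambda(w)|\ge c\quad(k>\kappa). \tag{3.2}
$$
Moreover, $\operatorname{Im}Z_\Lambda(E\pm i0)=\pm\pi\sigma_\Lambda(E)$, which vanishes for $E>C\Lambda$.

Solving the linear equations for the resolvent gives $[v,(w-h_\Lambda)^{-1}v]=1/Q_\Lambda(w)$. It also shows that the spectrum of $h_\Lambda$ outside $[0,\infty)$ consists of zeros of $Q_\Lambda$. The spectral subspace $\{T>C\Lambda\}$ decouples from $V$. On its complement $h_\Lambda$ is bounded, with spectrum in $\{|w|<r\}\cup[0,C\Lambda]$. The Cauchy integral around this set gives $\|\mathbf D_\Lambda(\tau)\|\le C_\Lambda e^{(r+1)|\tau|}$ and
$$
D_\Lambda(\tau)=\frac1{2\pi i}\oint\frac{e^{-\tau w}\,dw}{w^{k-1}Z_\Lambda(w)} .
$$

Enlarging the contour shows that $D_\Lambda^{(j)}(0)=0$ for $j<k-2$. For the derivative of order $k-2$, shrink the contour to the circle $|w|=r$ and the two sides of the cut. This yields
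$$
|D_\Lambda^{(k-2)}(\tau)|\le\frac{e^{r|\tau|}}{\min_{|w|=r}|Z_\Lambda|}+\int_r^\infty\frac{\sigma_\Lambda(E)\,dE}{E\,|Z_\Lambda(E+i0)|^2}.
$$

If $k=\kappa$, the last integrand is at most $C/(E\log^2E)$. The right side is then at most $Ce^{r|\tau|}/\log r$, and we take $r$ large. If $k>\kappa$, the integrand is at most $CE^{\kappa-k-1}$, so that $|D_\Lambda(\tau)|\le C|\tau|^{k-2}e^{r|\tau|}$. It remains to note that $C|\tau|^{k-\kappa}\le\varepsilon e^{(R-r)|\tau|}$ for large $R$.

By (3.1), $Z_\Lambda(w)\to w^{1-k}Q(w)$ on the contour, including the sides of the cut. The same majorants give the convergence of $D_\Lambda$. ∎

**Lemma 3.2.** *The function $Y_\Lambda(\tau)=(\chi_\Lambda,e^{-\tau T}\chi_\Lambda)$ satisfies $|Y_\Lambda(\tau)|\le C|\tau|^{-\kappa}e^{|\tau|}$ for $\operatorname{Re}\tau\ge0$. It converges, uniformly on compact sets not containing $0$, to a limit independent of $f$.*

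*Proof.* Use a smooth dyadic partition of unity in $E$. The low-energy piece is bounded. By (2.1) and $M$ integrations by parts, the piece with $E\sim2^j$ is at most $C2^{j\kappa}\min(1,(2^j|\tau|)^{-M})$, uniformly in $\Lambda$. Take $M>\kappa$ and sum over $j$. Each piece converges as $\Lambda\to\infty$. ∎

**2.** Write $\tau=\zeta t$ with $|\zeta|=1$ and $t>0$. Expand $e^{-\tau H_\Lambda}$ in the Dyson series, taking $H_0+\sum A_\alpha$ as the free part. The series converges absolutely in norm.

Its terms are indexed by *histories*. A history consists of an initial configuration and a sequence of vertices at times $0<t_1<\dots<t_n<t$. Each vertex is a *fusion* $a_\alpha$ or a *decay* $a_\alpha^*$. The atoms and molecules propagate along *lines*, so every vertex meets one molecule line and two atom lines. The source of a static model also has atom lines. A line is *internal* if both its ends are vertices, and *external* otherwise. Its duration is denoted by $\ell_e$.

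A *bubble* consists of a decay of $\alpha$ and a later fusion of $\alpha$, with no vertex between them whose pair conflicts with $\alpha$. A history without bubbles is a *skeleton*. For a skeleton $\Gamma$ put
$$
K_\Gamma=e^{-\zeta(t-t_n)H_0}a^\#_{\alpha_n}\cdots e^{-\zeta(t_2-t_1)H_0}a^\#_{\alpha_1}e^{-\zeta t_1H_0},
$$
where $a^\#$ is $a$ or $a^*$. This operator acts between the spaces $\mathcal H^\circ_\pi$ of the initial and final configurations.

Let $\mathbf D_\Gamma$ be the tensor product of the matrices $\mathbf D_{\alpha,\Lambda}(\zeta\ell_e)$ over the molecule lines. Each matrix is applied to $v_\alpha$ if its line starts at a vertex, and is paired with $v_\alpha$ if its line ends at a vertex. An internal molecule line thus contributes the number $D_{\alpha,\Lambda}(\zeta\ell_e)$.

**Lemma 3.3.** *We have*
$$
e^{-\tau H_\Lambda}=\sum_\Gamma(-\zeta)^n\int_{0<t_1<\dots<t_n<t}K_\Gamma\otimes\mathbf D_\Gamma\;dt_1\cdots dt_n, \tag{3.3}
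$$
*where the sum is over skeletons. At most $C^{n+1}$ skeletons have $n$ vertices.*

*Proof.* Delete all the bubbles of a history, letting each molecule persist through its bubbles. The result is a history, because no conflicting molecule is present during a bubble.

The result has no new bubbles. Indeed, take a surviving decay of $\alpha$. The next conflicting vertex of the original history, if there is one, is a fusion of some $\beta\ne\alpha$. This fusion does not belong to a bubble, since the decay of $\alpha$ separates it from every earlier decay of $\beta$. So it survives too.

Conversely, disjoint bubbles can be inserted freely and independently in the molecule lines of a skeleton. The vertices that occur during a bubble of $\alpha$ do not involve the particles of $\alpha$. The centre of mass of $\alpha$ evolves in the same way whether $\alpha$ is a molecule or two atoms. Hence a bubble only inserts a factor $Y_\Lambda$ and two vertex factors in $V_\alpha$. The sum over all insertions in one line is the Dyson series of $\mathbf D_{\alpha,\Lambda}(\zeta\ell_e)$. This proves (3.3).

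Finally, a history is determined by its initial configuration and its sequence of pairs. ∎

## 4. Convergence of the expansion

Here we prove Theorem 1 and Proposition 2.2. The constants $C$ may depend on $N$, the masses, $\mu$ and $f$. They do not depend on $\Lambda$, $n$, or the number $\varepsilon$ of Lemma 3.1.

**1.** The numbers $t_{j+1}-t_j$, $1\le j<n$, are called *gaps*. For an internal line $e$, let $\hat\ell_e\le\ell_e$ be the largest gap that it spans.

A spanning forest $\mathcal T$ of the graph of internal lines is *adapted* if, for every $u$, its lines with $\hat\ell_e\le u$ form a spanning forest of the graph of all internal lines with $\hat\ell_e\le u$. To construct one, take the lines in increasing order of $\hat\ell_e$ and discard those that close a loop.

**Lemma 4.1.** *For a skeleton with $n\ge1$ and given vertex times, there is an adapted forest $\mathcal T$ such that*
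$$
\|BK_\Gamma B\|\le C^ne^{Nt}\prod_{e\notin\mathcal T}\ell_e^{-\kappa},\qquad 
\|K_\Gamma\|\le C_\Lambda C^ne^{Nt}\prod_{e\notin\mathcal T}\ell_e^{-\kappa},
$$
*where the products run over internal lines. For fixed ratios $t_j/t$, the operators $BK_\Gamma B$ converge in norm, uniformly for $\tau$ in compact subsets of $\{\operatorname{Re}\tau\ge0,\ \tau\ne0\}$. The limit is independent of $f$.*

*Proof. Static models.* The lines carrying the source join consecutive vertices, so they form an adapted tree. Every other internal line contributes $Y_\Lambda(\zeta\ell_e)$. These lines have total duration at most $Nt$, and Lemma 3.2 applies to them.

The remaining operator is a tensor product of free evolutions and of at most $2N$ vectors or covectors of the form $e^{-\tau'T}\chi_\Lambda$. Their norms are at most $C_\Lambda$. After multiplication by $(1+T)^{-\kappa}$ they converge in norm, uniformly in $\tau'$. The operator $B$ supplies these weights.

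*Galilean models.* Take any adapted forest. In momentum space $K_\Gamma$ has the kernel
$$
X_\Lambda(\mathbf p',\mathbf p)\prod_c\delta(\mathbf P_c'-\mathbf P_c).
$$
The index $c$ runs over the connected components, including lines without vertices, and $\mathbf P_c,\mathbf P_c'$ are the total incoming and outgoing momenta of $c$. Use the momenta $x=(\mathbf p_e)_{e\notin\mathcal T}$ of the $L\le n$ internal lines outside $\mathcal T$ as loop variables. Then
$$
X_\Lambda=\int\exp\Big(-\zeta\sum_e\frac{\ell_e\mathbf p_e^2}{2m_e}\Big)\prod_{j=1}^nf\Big(\frac{q_j^2}{2m_{\alpha_j}\Lambda}\Big)\,dx .
$$
The sum is over all lines. Here $q_j$ is the relative momentum at the $j$-th vertex and $m_{\alpha_j}$ is the reduced mass.

Write each cutoff factor as $\int e^{iq_j\cdot y_j/\sqrt\Lambda}\phi_{\alpha_j}(y_j)\,dy_j$, where $\phi_\alpha$ is a Schwartz function with integral $1$. The sum in the exponent has the form $(x-x_0)\cdot M(x-x_0)+\nu$. Here $\nu\ge0$, and the $L\times L$ matrix $M$ satisfies $M\ge\operatorname{diag}(\ell_e/2m_e)_{e\notin\mathcal T}$. For $\operatorname{Re}\zeta>0$ and real $\xi$,
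$$
\int e^{-\zeta(x-x_0)\cdot M(x-x_0)+i\xi\cdot x}dx=\Big(\frac\pi\zeta\Big)^{dL/2}(\det M)^{-d/2}\,e^{i\xi\cdot x_0}\,e^{-\xi\cdot M^{-1}\xi/4\zeta}.
$$
The last two factors have modulus at most $1$. Integrating over the $y_j$, we obtain
$$
|X_\Lambda|\le C^n\prod_{e\notin\mathcal T}\ell_e^{-d/2}. \tag{4.1}
$$

On the support of the original integrand, the velocities of the three lines at any vertex differ by $O(\sqrt\Lambda)$. So all velocities within a component differ by $O(n\sqrt\Lambda)$. In particular, the $x$-integral is over a compact set. The representation just obtained, and (4.1), therefore extend by continuity to $\operatorname{Re}\zeta=0$.

As $\Lambda\to\infty$, all the phases containing the $y_j$ tend to zero. By dominated convergence, $X_\Lambda$ tends to the Gaussian integral without cutoff. The convergence is uniform for bounded external momenta and for $\tau$ in the stated sets.

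Now apply the Schur test. The symbol of $B$ is $O((1+|\mathbf p|)^{-2dN})$. Its integrals over the affine subspaces defined by the $\delta$-functions are uniformly bounded, which gives the first estimate. The region where $|\mathbf p|>r$ or $|\mathbf p'|>r$ contributes only $O(1/r)$ times that estimate. This gives convergence in norm. Without the weights, the restriction on velocities bounds the Schur integrals by $(Cn\sqrt\Lambda)^{dN}\le C_\Lambda2^n$ times the right side of (4.1). This gives the second estimate. ∎

**2.** For a set $I$ of vertices, consider the subgraph formed by $I$ and all lines with both ends in $I$. Let $L(I)$ be its number of independent loops and $b(I)$ its number of molecule lines. Define
$$
\delta(I)=|I|-1+(\kappa-2)\,b(I)-\kappa L(I).
$$

**Lemma 4.2.** *If $I$ consists of at least two consecutive vertices of a skeleton, then $\delta(I)\ge1/2$. For the set of all vertices, $\delta\le\kappa(N+1)$.*

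*Proof.* If the subgraph has components $I_1,\dots,I_c$, then $\delta(I)=\sum_j\delta(I_j)+c-1$. Suppose a connected subgraph with $n'$ vertices has $E_{\rm m}$ molecule legs and $E_{\rm a}$ atom legs. Then
$$
b=\tfrac12(n'-E_{\rm m}),\qquad L=\tfrac12(n'-E_{\rm m}-E_{\rm a})+1,
$$
and hence
$$
\delta=E_{\rm m}+\tfrac\kappa2E_{\rm a}-\kappa-1. \tag{4.2}
$$
The whole graph has at most $2(N+1)$ legs, which gives the upper bound. A single vertex has $\delta=0$.

*Additive rule.* Here $2\le\kappa\le5/2$. It suffices to consider a component of $I$ with at least two vertices. If it involves three or more particles, it has at least two incoming and two outgoing legs. Then (4.2) gives $\delta\ge3-\kappa\ge1/2$. If it involves two particles, its vertices are alternately fusions and decays of one pair. As there are no bubbles, it is one fusion followed by one decay, and $\delta=\kappa-1$.

*Exclusive rule.* Fusions and decays now alternate. Let $n_0$ be the number of gaps in $I$ during which no molecule is present. Then $|I|-1=n_0+b$ and $b\ge n_0-1$. If $n_0=0$, then $I$ is a fusion followed by a decay, and $\delta=\kappa-1$.

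Let $n_0\ge1$, and add the vertices of $I$ in their time order. A decay has one incoming line, so it closes no loop. A fusion closes at most one loop, and exactly $n_0$ fusions have a predecessor in $I$. The first of these is preceded by only one decay in $I$. It could close a loop only by forming a bubble with that decay. Hence $L\le n_0-1$, and
$$
\delta=n_0+(\kappa-1)b-\kappa L\ge n_0+(\kappa-1)(n_0-1)-\kappa(n_0-1)=1.\qquad∎
$$

For $d\ge6$ the additive rule allows a closed loop of four atom lines, which has $\delta=3-\kappa\le0$. This is the reason for the restriction on $d$.

**Lemma 4.3.** *For a skeleton with $n\ge1$ and any choice of adapted forests,*
$$
\int_{0<t_1<\dots<t_n<t}\ \prod_{e\ \rm molecule}\hat\ell_e^{\,\kappa-2}\prod_{e\notin\mathcal T}\hat\ell_e^{\,-\kappa}\;dt_1\cdots dt_n\le8^{n-1}\,t\,(1+t)^{\kappa(N+1)},
$$
*where both products run over internal lines.*

*Proof.* Write the gaps as $tu_j$ with $0<u_j<1$. The integration over $t_1$ gives at most $t$. Rescaling the gaps gives the factor $t^{\delta}$, where $\delta$ is the degree of the set of all vertices. It remains to bound $\int\Theta\prod_jdu_j/u_j$, where
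$$
\Theta=\prod_ju_j\prod_{e\ \rm molecule}(\hat\ell_e/t)^{\kappa-2}\prod_{e\notin\mathcal T}(\hat\ell_e/t)^{-\kappa}.
$$

For $0<r<1$, let $\mathcal C(r)$ be the family of maximal sets of at least two consecutive vertices whose inner gaps satisfy $u_j\le r$. A line has $\hat\ell_e\le tr$ exactly when both its ends lie in the same member of $\mathcal C(r)$. Since $\mathcal T$ is adapted, the number of such lines outside $\mathcal T$ is $\sum_{I\in\mathcal C(r)}L(I)$. Applying $u=\exp(-\int_u^1dr/r)$ to each factor, and then Lemma 4.2, we get
$$
\Theta=\exp\Big(-\int_0^1\sum_{I\in\mathcal C(r)}\delta(I)\,\frac{dr}r\Big)\le\exp\Big(-\frac12\int_0^1|\mathcal C(r)|\,\frac{dr}r\Big).
$$

Put $x_j=-\log u_j$ and $x_0=x_n=0$. Then $|\mathcal C(e^{-y})|$ is the number of indices $j$ with $x_{j-1}<y\le x_j$. Therefore
$$
\int_0^1|\mathcal C(r)|\,\frac{dr}r=\sum_{j=1}^n(x_j-x_{j-1})_+=\frac12\sum_{j=1}^n|x_j-x_{j-1}|.
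$$
Drop the last term and take the other differences as integration variables. The integral is then at most $\big(\int_{\mathbb R}e^{-|x|/4}dx\big)^{n-1}=8^{n-1}$. ∎

**3.** *Proof of Theorem 1.* Apply Lemma 3.1 to every pair, with $\varepsilon<1$ to be chosen below.

Every vertex is an end of exactly one molecule line, and there are at most $2N$ external molecule lines. So a skeleton has at least $n/2-N$ internal molecule lines. If such a line spans $n_e$ gaps, then $\ell_e\le n_e\hat\ell_e$. Also $\sum n_e\le Nn$, so that $\prod n_e\le e^{Nn}$. The total duration of all molecule lines is at most $Nt$.

In the expansion of $W_\Lambda$, each external molecule line also contributes a factor $D_\Lambda$, which is at most $(1+t)^{\kappa}e^{R\ell_e}$. By Lemmas 3.3, 4.1 and 4.3, the terms of $BW_\Lambda(\tau)B$ with $n\ge1$ vertices have total norm at most
$$
C^n\,\varepsilon^{n/2-N}\,t\,(1+t)^Ce^{N(R+1)t}. \tag{4.3}
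$$
Choose $\varepsilon$ so that $C\varepsilon^{1/2}\le1/2$. This fixes $R$ and $\Lambda_0$. Summing over $n$ gives the first bound in (2.4), with $\omega=N(R+1)+1$.

For the second bound use the second estimates of Lemmas 3.1 and 4.1 for the external molecule lines and for $K_\Gamma$. They multiply (4.3) by a constant $C_\Lambda$ independent of $n$. The terms with $n=0$ satisfy both bounds directly.

For fixed ratios $t_j/t$ each integrand converges, by Lemmas 3.1 and 4.1. We have just found a summable majorant independent of $\Lambda$. Hence $BW_\Lambda(\tau)B$ converges in norm, uniformly on compact sets not containing $0$. Near $\tau=0$ the terms with $n\ge1$ are uniformly $O(t)$, and those with $n=0$ converge uniformly. The limit of every term depends on the counterterms only through the $Q_\alpha$, and is independent of $f$. ∎

*Proof of Proposition 2.2.* The operator $U_y$ commutes with $B$, so we may take the limit under the sum and the time integrals. Skeletons containing no pair that joins the two groups commute with $U_y$. Their sum is $\widetilde W$.

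Consider any other skeleton. In a Galilean model, one of its components contains particles of both groups. Conjugation by $U_y$ multiplies the kernel by $e^{iy\cdot\Delta}$, where $\Delta$ is the change of the total momentum of the second group. On the support of the $\delta$-functions, $\Delta$ is a linear map onto $\mathbb R^d$. The matrix element is an absolutely convergent integral, so it tends to zero by the Riemann–Lebesgue lemma. In a static model the skeleton contains, for a particle of the second group, the covector of $e^{iyT}e^{-\tau'T}(1+T)^{-\kappa}\chi$. This tends weakly to zero, so the matrix element again tends to zero.

Under the additive rule, deleting the joining pairs makes $H_\Lambda$ a sum of operators acting on two tensor factors. Finally, the block of $(h_\Lambda-w)^{-1}$ in $\mathfrak h$ is (2.5) with $\chi_\Lambda$ and $Q_\Lambda$ in place of $\chi$ and $Q$. ∎

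## 5. Convergence in the generalized strong sense

We now deduce Theorem 2 from Theorem 1 by placing all the state spaces inside one Hilbert space.

**1.** Write $S_r=\{w:\operatorname{dist}(w,[0,\infty))<r\}$, so that $\Omega=S_{\omega+3}$. Let $\gamma$ be the positively oriented boundary of $S_{\omega+1}$.

For $w\notin S_{\omega+1}$ choose $\zeta$ with $|\zeta|=1$, $\operatorname{Re}\zeta\ge0$ and $\operatorname{Re}(\zeta w)\le-\omega-1$. By (2.4),
$$
(H_\Lambda-w)^{-1}=\zeta\int_0^\infty e^{\zeta tw}e^{-\zeta tH_\Lambda}\,dt, \tag{5.1}
$$
and this operator has norm at most $C_\Lambda$. By Plancherel's theorem, the resolvent and its Hilbert adjoint, applied to a vector $x$, have $L^2$-norm at most $C_\Lambda\|x\|$ on each horizontal line with $|\operatorname{Im}w|\ge\omega+1$. The same then holds on $\gamma$.

Define $B_\Lambda:\mathcal H^\circ\oplus\mathcal H\to\mathcal H$ by
$$
B_\Lambda(\xi,x)=\iota_\Lambda B\xi+\epsilon_\Lambda x,\qquad\epsilon_\Lambda>0 .
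$$
It has a bounded right inverse $B'_\Lambda$. Put
$$
r_\Lambda(w)=B_\Lambda^*\eta_\Lambda(w-H_\Lambda)^{-1}B_\Lambda .
$$
By Theorem 1 and (5.1), the block of $r_\Lambda$ in $\mathcal H^\circ$ is bounded and converges in norm, uniformly on $\gamma$. Choose $\epsilon_\Lambda$ so small that the other three blocks tend to zero uniformly on $\gamma$.

Let $\mathcal E$ be the Hilbert space of holomorphic functions $F:\Omega\to\mathcal H^\circ\oplus\mathcal H$ that are square integrable with respect to area. By the mean value inequality, restriction to $\gamma$ or to $\partial S_{\omega+2}$ is bounded from $\mathcal E$ to $L^2$. Also $F(w)\to0$ as $w\to\infty$ in $\overline{S_{\omega+2}}$. The weak integral
$$
J_\Lambda F=\frac1{2\pi i}\int_\gamma(w-H_\Lambda)^{-1}B_\Lambda F(w)\,dw
$$
therefore defines a bounded operator $J_\Lambda:\mathcal E\to\mathcal H$.

**Lemma 5.1.** *The operator $J_\Lambda$ is onto. For $\lambda\notin\overline\Omega$, $F,F'\in\mathcal E$ and a constant vector $u$,*
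$$
J_\Lambda\frac{F}{\lambda-w}=(\lambda-H_\Lambda)^{-1}J_\Lambda F,\qquad J_\Lambda\frac u{\lambda-w}=(\lambda-H_\Lambda)^{-1}B_\Lambda u, \tag{5.2}
$$
$$
[J_\Lambda F,J_\Lambda F']=\frac1{2\pi i}\int_\gamma\big(F(\bar w),r_\Lambda(w)F'(w)\big)\,dw. \tag{5.3}
$$

*Proof.* The first formula in (5.2) follows from the resolvent identity, because $\int_\gamma F(w)(\lambda-w)^{-1}dw=0$. Closing the contour on the outside gives
$$
\frac1{2\pi i}\int_\gamma(\lambda-w)^{-2}(w-H_\Lambda)^{-1}dw=(\lambda-H_\Lambda)^{-2}. \tag{5.4}
$$
Together with the first formula, this proves the second.

Given $x\in\mathcal H$, put $\nu=i(2\omega+4)$ and $F(w)=\nu B'_\Lambda(w+\nu-H_\Lambda)^{-1}x$. This function belongs to $\mathcal E$ by Plancherel's theorem. We have
$$
(w-H_\Lambda)^{-1}B_\Lambda F(w)=(w-H_\Lambda)^{-1}x-(w+\nu-H_\Lambda)^{-1}x .
$$
Multiply by $(\lambda-w)^{-2}$ and integrate over $\gamma$. The second term contributes zero, since it is holomorphic and bounded inside $\gamma$. By (5.2) and (5.4), $(\lambda-H_\Lambda)^{-2}J_\Lambda F=(\lambda-H_\Lambda)^{-2}x$. Hence $J_\Lambda F=x$.

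It suffices to prove (5.3) when $wF,wF'\in\mathcal E$. Such functions are dense, and for them the integrals converge absolutely. Move the contour for $F'$ to $\partial S_{\omega+2}$. Self-adjointness of $H_\Lambda$ and the resolvent identity give
$$
[J_\Lambda F,J_\Lambda F']=\frac1{(2\pi i)^2}\int_\gamma dw\int_{\partial S_{\omega+2}}dw'\,
\Big[B_\Lambda F(\bar w),\frac{(w-H_\Lambda)^{-1}-(w'-H_\Lambda)^{-1}}{w'-w}B_\Lambda F'(w')\Big].
$$
In the first term, integration over $w'$ gives (5.3). In the second, integration over $w$ gives zero. ∎

**2.** Put $G_\Lambda=J_\Lambda^*\eta_\Lambda J_\Lambda$. By (5.3), these self-adjoint operators converge in norm to an operator $G_\infty$ on $\mathcal E$. Consequently
$$
\Delta_\Lambda=\big\||G_\Lambda|^{1/2}-|G_\infty|^{1/2}\big\|\to0. \tag{5.5}
$$
For $\Lambda\le\infty$, let $\mathcal K_\Lambda=(\ker G_\Lambda)^\perp\subset\mathcal E$, with the inner product $(\cdot,\operatorname{sgn}G_\Lambda\,\cdot)$. This is a Krein space, and the norm of $\mathcal E$ is a fundamental norm on it. Set $\mathcal K=\mathcal K_\infty$.

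For finite $\Lambda$, the operator $J_\Lambda$ is onto and $\eta_\Lambda$ is invertible. So $G_\Lambda$ has closed range and the same kernel as $J_\Lambda$. The map
$$
J_\Lambda F\mapsto|G_\Lambda|^{1/2}F
$$
is therefore an isomorphism of $\mathcal H$ onto $\mathcal K_\Lambda$ that preserves the indefinite inner product. We identify these two spaces, and this defines $\|\cdot\|_\Lambda$. Let $P_\Lambda$ be the orthogonal projection onto $\mathcal K_\Lambda$, restricted to $\mathcal K$.

**Lemma 5.2.** *For $\Lambda\le\infty$, $F\in\mathcal E$ and bounded holomorphic $\varphi$ on $\Omega$,*
$$
\big\||G_\Lambda|^{1/2}\varphi F\big\|\le\sup|\varphi|\;\big\||G_\Lambda|^{1/2}F\big\|.
$$

*Proof.* Assume $\sup|\varphi|\le1$. Let $M$ and $M^\#$ be the operators of multiplication by $\varphi(w)$ and by $\overline{\varphi(\bar w)}$. Both are contractions. Formula (5.3) and its limit give $G_\Lambda M=M^{\#*}G_\Lambda$. Hence
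$$
(M^*|G_\Lambda|M)^2\le M^*G_\Lambda^2M\le G_\Lambda^2 .
$$
The square root is operator monotone, so $M^*|G_\Lambda|M\le|G_\Lambda|$. ∎

*Proof of Theorem 2 and the Corollary.* By Lemma 5.2, the rule
$$
|G_\Lambda|^{1/2}F\mapsto|G_\Lambda|^{1/2}\varphi F
$$
defines a contractive unital representation on $\mathcal K_\Lambda$ of the algebra of bounded holomorphic functions on $\Omega$. It takes bounded pointwise convergence to strong convergence.

The functions $(\lambda-w)^{-1}$, $\lambda\notin\overline\Omega$, are represented by a pseudoresolvent $R(\lambda)$. Since $\lambda R(\lambda)\to1$ strongly as $\lambda\to-\infty$, it is the resolvent of a densely defined closed operator. The adjoint of $R(\lambda)$ in the Krein space is $R(\bar\lambda)$, so this operator is self-adjoint. For finite $\Lambda$ it is $H_\Lambda$, by (5.2). For $\Lambda=\infty$ we call it $H$.

Let $\Phi=|G_\infty|^{1/2}F$. Then
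$$
\big\|P_\Lambda\Phi-|G_\Lambda|^{1/2}F\big\|\le\Delta_\Lambda\|F\| .
$$
This estimate and $G_\Lambda\to G_\infty$ give (a) for such vectors. Applied to both $F$ and $\varphi F$, it gives
$$
\|\varphi(H_\Lambda)P_\Lambda\Phi-P_\Lambda\varphi(H)\Phi\|_\Lambda\le2\Delta_\Lambda\sup|\varphi|\,\|F\| .
$$
These vectors $\Phi$ are dense and all the operators are uniformly bounded. So (a) and (b) hold on all of $\mathcal K$.

The functions $e^{-\tau w}$, $\cos(t\sqrt w)$ and $\sin(t\sqrt w)/\sqrt w$ are bounded on $\Omega$, with bounds growing at most exponentially in time. They define strongly continuous families of operators. The Laplace transforms of these families are $(\lambda+\zeta H)^{-1}$, $\lambda(\lambda^2+H)^{-1}$ and $(\lambda^2+H)^{-1}$, and likewise for $H_\Lambda$. They are therefore the solution operators of the three Cauchy problems. This proves the Corollary.

For (c), fix $\lambda\notin\overline\Omega$. By (2.3),
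$$
(\lambda-H_\Lambda)\psi=\iota_\Lambda\xi_\Lambda,\qquad\xi_\Lambda=(\lambda-H_0)\psi-\sum_\alpha a_\alpha\psi .
$$
The vectors $B^{-1}\xi_\Lambda$ converge, because $\psi$ lies in the domain of every power of $H_0$ and $(1+T)^{-\kappa}\chi_\Lambda$ converges. Hence the functions $F_\Lambda=(\lambda-w)^{-1}(B^{-1}\xi_\Lambda,0)$ converge in $\mathcal E$ to some $F$. By (5.2), $\psi=J_\Lambda F_\Lambda$.

Put $j\psi=|G_\infty|^{1/2}F$. Then $\|\psi-P_\Lambda j\psi\|_\Lambda\to0$ by (5.5). By (a), (b) and Theorem 1,
$$
[j\psi,e^{-\tau H}j\psi']=\lim_{\Lambda\to\infty}[\psi,e^{-\tau H_\Lambda}\psi']=(\psi,W(\tau)\psi').\qquad∎
$$

## 6. Collapse in odd dimensions

This section proves Theorem 3, by an argument of the type used for the Thomas effect [10]. Now $k=\kappa-1/2\ge2$, and $z_{k-1}<0$ for large $\Lambda$. Since $N=3$, at most one molecule is present. We separate the centre of mass and work at total momentum zero. Approximate eigenvalues of the reduced operator belong to the spectrum of $H_\Lambda$.

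**1.** For $\lambda>0$ define an operator $M(\lambda)$ on $\bigoplus_\alpha\mathcal H^\circ_{\{\alpha\}}$ by
$$
M_{\alpha\alpha}=Q_{\alpha,\Lambda}(-\lambda-H_0),\qquad M_{\alpha\beta}=a_\alpha(H_0+\lambda)^{-1}a_\beta^*\quad(\alpha\ne\beta).
$$
It is self-adjoint on $D(H_0^{k-1})$.

**Lemma 6.1.** *If $(-1)^k(c,M(\lambda_0)c)<0$ for some $c$, then the spectrum of $H_\Lambda$ meets $(-\infty,-\lambda_0]$.*

*Proof.* Fix $\Lambda$. The operator $(-1)^kM(\lambda)$ equals $|z_{\alpha,k-1}|(\lambda+H_0)^{k-1}$ on the diagonal, plus terms of lower degree in $\lambda+H_0$ and a bounded operator. It is therefore strictly positive for large $\lambda$. It is also locally uniformly bounded below and continuous in $\lambda$ in the norm resolvent sense. So the bottom of its spectrum is continuous in $\lambda$, and vanishes at some $\lambda\ge\lambda_0$.

At this $\lambda$ take unit vectors $c$ with $M(\lambda)c\to0$. Define $\Psi$ by
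$$
\psi=-(H_0+\lambda)^{-1}\sum_\alpha a_\alpha^*c_\alpha,\qquad c_\alpha^j=(-\lambda-H_0)^jc_\alpha .
$$
Then $\|\Psi\|\ge1$ and $(H_\Lambda+\lambda)\Psi=-\sum_\alpha(M(\lambda)c)_\alpha\otimes v_\alpha\to0$. ∎

**2.** *Proof of Theorem 3.* Let $\alpha=\{1,3\}$ and $\beta=\{2,3\}$ be interacting pairs, with reduced masses $m_\alpha,m_\beta$. Put $\mathbf p_1=\sqrt{2m_\alpha}\,x$ and $\mathbf p_2=\sqrt{2m_\beta}\,y$. Then
$$
H_0=x^2+y^2+2\theta\,x\cdot y,\qquad\theta=\sqrt{m_\alpha m_\beta}/m_3\in(0,1).
$$
The relative energy of $\alpha$ is $T_\alpha=(x+\theta y)^2$, and the kinetic energy in the configuration $\{\alpha\}$ is $(1-\theta^2)y^2$. The formulas for $\beta$ are symmetric to these.

Constant factors can be absorbed in $c_\alpha$ and $p_{\alpha,\Lambda}$. We may thus assume that $a_\alpha\psi=\int f(T_\alpha/\Lambda)\psi\,dx$, and similarly for $\beta$. Then $\rho(E)=\frac12SE^{\kappa-1}$, where $S$ is the area of the unit sphere in $\mathbb R^d$.

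Take $\lambda=\epsilon\Lambda$. By (3.1), for $b$ in compact subsets of $(0,\infty)$,
$$
(-1)^k\lambda^{1-\kappa}Q_\Lambda(-\lambda b)\ \xrightarrow[\Lambda\to\infty]{}\ \frac S2\,b^k\int_0^\infty\frac{f(\epsilon E)^2\,dE}{\sqrt E\,(E+b)}\ \xrightarrow[\epsilon\to0]{}\ \frac{\pi S}2\,b^{\kappa-1}.
$$
Let $u\ge0$ be bounded, radial and compactly supported. Set
$$
c_\alpha(y)=u(y/\sqrt\lambda),\qquad c_\beta(x)=(-1)^{k+1}u(x/\sqrt\lambda),
$$
and let the third component, if there is one, be zero. In the same iterated limit, $(-1)^k(c,M(\lambda)c)/2\lambda^{d-1}$ tends to
$$
\frac{\pi S}2\int\big(1+(1-\theta^2)y^2\big)^{\kappa-1}u(y)^2\,dy-\iint\frac{u(x)u(y)\,dx\,dy}{1+x^2+y^2+2\theta\,x\cdot y}. \tag{6.1}
$$

Choose $u(y)=|y|^{1-d}$ for $R<|y|<R^2$, and $u=0$ otherwise. As $R\to\infty$, the first term of (6.1) is
$$
\frac{\pi S^2}2(1-\theta^2)^{\kappa-1}(1+o(1))\log R .
$$
Average the double integral over $y\mapsto-y$. By convexity, it is at least
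$$
S^2\int_R^{R^2}\!\!\int_R^{R^2}\frac{dr\,dr'}{1+r^2+r'^2}=\frac{\pi S^2}2(1+o(1))\log R .
$$
Since $(1-\theta^2)^{\kappa-1}<1$, expression (6.1) is negative for large $R$. Fix such an $R$, and then a sufficiently small $\epsilon$. Lemma 6.1 applies with $\lambda_0=\epsilon\Lambda$ for all large $\Lambda$. ∎
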